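# A Generic Learning Rule Learns Only Zero-Sum Mixed Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known characterizations of the mixed Nash equilibria that smoothed best response can learn require stability under *all* regularizers, although players use only one. We show that one generic regularizer already forces zero-sum structure. At a regular mixed equilibrium of any finite game, either every strongly connected group of players is weighted zero-sum to second order, or the regularizers that learn the equilibrium form a meagre set. Learning here means polynomial-time convergence from a ball whose radius is proportional to the smoothing. The zero-sum condition is equivalent to a form of collective rationality. It is sufficient for an open set of regularizers when the players form one group, and for all regularizers in polymatrix games. This proves a nonlinear form of a conjecture of So and Ma, whose linear form is false.

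**Keywords:** learning in games, smoothed best response, mixed equilibria, generic instability, normal forms

## 1 Introduction

A mixed equilibrium is a credible prediction only if players can learn it. Uncoupled dynamics cannot learn every equilibrium (Hart and Mas-Colell, 2003), but smoothed best response does converge in zero-sum games (Hofbauer and Sandholm, 2002). It is natural to ask how much of that structure is needed.

Existing answers quantify over all learning rules in a class. Hofbauer and Hopkins (2005) show that a mixed equilibrium of a two-player game is stable for all regularizers exactly when the game is rescaled zero-sum. For $N$ players, So and Ma (2025) call an equilibrium *uniformly stable* if its linearization is neutral for all regularizers. They prove that this property, holding near the equilibrium, implies a form of Pareto optimality.

In both results, a single destabilizing regularizer disqualifies the equilibrium, even if no one uses it. So and Ma conjecture that "some regularizer fails" can be improved to "almost all regularizers fail". This raises the question:

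> *If players learn a mixed equilibrium with one typical rule, what must be true of the game?*

Linear analysis cannot answer it. Some non-zero-sum games have a linearly stable equilibrium for an open set of regularizers, and others for every regularizer (Section 3.1). We answer the question through the nonlinear terms. For generic regularizers, they sustain oscillations at a distance from equilibrium that is far smaller than the smoothing scale.

### 1.1 Main results

Let $\mathcal H$ be the space of regularizers with its $C^\infty$ topology, and let $\mathcal L\subset\mathcal H$ consist of those that learn $x^*$ (Definition 2). *Collective rationality* means that no group of mutually dependent players can obtain a strategic Pareto improvement through pairwise correlations (Definition 3). It holds exactly when every such group is weighted zero-sum at $x^*$ (Proposition 1).

**Theorem 1.** *Let $x^*$ be a regular mixed Nash equilibrium of a finite $N$-player game.*

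*(a) If $x^*$ is not collectively rational, then $\mathcal L$ is meagre.*

*(b) If $x^*$ is collectively rational and the players form one group, then $\mathcal L$ has nonempty interior.*

*(c) If $x^*$ is collectively rational and the game is polymatrix, then $\mathcal L=\mathcal H$, and convergence is global.*

The game need not be generic. Theorem 1 has three consequences.

> **Learnability is equivalent to collective rationality.** When the players form one group, a non-meagre set of regularizers learns $x^*$ if and only if $x^*$ is collectively rational.

> **Polymatrix games obey a zero–one law.** Either every regularizer learns $x^*$ globally, or a generic regularizer fails even locally. This covers all two-player games.

> **Uniform stability is necessary for a generic rule, but is not sufficient.** Necessity is the nonlinear form of the So–Ma conjecture. Example 2 shows insufficiency.

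Theorem 2 strengthens "generic" to "Lebesgue almost every" for all two-player games, and for all other games outside one explicit class. It also gives Lyapunov instability under mirror ascent, a statement that involves no convergence rate.

### 1.2 Related work

The closest results are those of Hofbauer and Hopkins (2005) and So and Ma (2025). Our positive results use the Lyapunov function of Hofbauer and Hopkins; the main contribution is the converse. Ellison and Fudenberg (2000) showed that linear stability in $3\times3$ games can depend on the perturbation, and Example 1 is an instance of this. The link between zero-sum structure and the absence of improving correlations goes back to Moulin and Vial (1978).

Zero-sum structure has been conjectured to be necessary for stability under the best-response dynamics (Hofbauer, 1995) and the replicator dynamics (Hofbauer and Sigmund, 1998). Those conjectures concern particular rules, and we make no claim about them. We prove their analogue for a generic rule. Du (2026) studies a different notion of learnability, in which the rule may be tailored to the game.

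We use volume preservation (Eshel and Akin, 1983; Flokas et al., 2020) and normal forms, which Hofbauer (1996) applied to bimatrix replicator dynamics. The irreducibility step in Lemma 1 is a block version of a fact about principal minors (Hartfiel and Loewy, 1984). Resonance between modes of opposite energy is a classical source of instability (Cherry, 1926).

## 2 Preliminaries

### 2.1 Games and groups

Player $n$ has a simplex $\Omega_n$ of mixed strategies, with tangent space $V_n$ of dimension $d_n\ge1$, and a multi-affine utility $f_n$. Put $\Omega=\prod_n\Omega_n$, $V=\bigoplus_nV_n$ and $d=\dim V$.

Let $v=(\nabla_1f_1,\dots,\nabla_Nf_N)$. The *game Jacobian* $J(x)=Dv(x)$ has zero diagonal blocks. The game is *polymatrix* if $J(x)$ is constant.

A *mixed* equilibrium is an interior point $x^*$ with $v(x^*)=0$. It is *regular* if $J:=J(x^*)$ is invertible, which we assume throughout.

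Player $n$ *depends on* player $m$ if $J_{nm}\ne0$. A *group* is a strongly connected component of this relation. Thus $J$ is block triangular, with one invertible diagonal block $J_C$ for each group $C$. Two players always form one group.

**Definition 1 (Weights).** *Weights* for a group $C$ are nonzero reals $(w_n)_{n\in C}$ such that
$$w_nJ_{nm}+w_mJ_{mn}^\top=0\qquad(n,m\in C).$$
Equivalently, $WJ_C$ is skew-symmetric, where $W=\operatorname{diag}(w_nI_{V_n})$. The group is *zero-sum* if it has positive weights.

### 2.2 Regularizers and dynamics

Fix any functions $h_n^0$ that are convex and continuous on $\Omega_n$, smooth in its interior, and steep, meaning that the gradient blows up at the boundary. Negative entropy is an example.

Let $\mathcal H$ consist of the sums $h(x)=\sum_nh_n(x_n)$ such that each $h_n$ is strongly convex and $h_n-h_n^0\in C^\infty(\Omega_n)$. This is an open subset of a Fréchet space, so it is a Baire space.

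With $h^*$ the convex conjugate, the smoothed best response is $\Phi^\beta(x)=\nabla h^*(v(x)/\beta)$. We study
$$\dot x=\Phi^\beta(x)-x.\tag{1}$$
Its rest points are the *smoothed equilibria*. We also consider *mirror ascent*,
$$\dot u=v(x),\qquad x=\nabla h^*(u).\tag{2}$$

## 3 Learnability under a single rule

**Definition 2 (Learning).** For an integer $k\ge1$, let $\mathcal L_k$ be the set of $h\in\mathcal H$ with the following property. For each $\beta\in(0,1/k]$ there is a smoothed equilibrium $x^\beta$ with $\|x^\beta-x^*\|\le k\beta$, such that solutions of (1) satisfy
$$\|x(0)-x^\beta\|<\beta/k\quad\Longrightarrow\quad\|x(t)-x^\beta\|\le\beta^{-k}t^{-1/k}\quad\text{for all }t\ge1.$$
The regularizer $h$ *learns* $x^*$ if it lies in $\mathcal L=\bigcup_k\mathcal L_k$.

The time needed to reach accuracy $\varepsilon$ may be any polynomial in $1/\beta$ and $1/\varepsilon$. The radius is proportional to $\beta$ because this is the scale at which the responses $\Phi^\beta(x)$ are close to $x^*$.

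The incremental dynamics of So and Ma converge to (1) as their learning rate $\eta$ tends to zero. Our negative results therefore also exclude guarantees of this form that hold, on the time scale of (1), for all sufficiently small $\eta$.

### 3.1 Why linear analysis does not suffice

Let $\mathcal K$ be the cone of positive-definite block-diagonal matrices on $V$. Uniform stability means that $JK$ has imaginary spectrum for every $K\in\mathcal K$. In a polymatrix game, the linearization of (1) at $x^\beta$ is $\beta^{-1}KJ-I$, with $K=\nabla^2h(x^\beta)^{-1}$.

**Example 1 (The linear conjecture is false).** Take two players with three actions each, $J_{12}=I$ and $J_{21}=-\operatorname{diag}(1,2)$. At $K=I$ the eigenvalues are $\pm i$ and $\pm i\sqrt2$. The characteristic polynomial is always even, so they stay imaginary for $K$ near $I$. Hence, for an open set of Hessians, $x^\beta$ is asymptotically stable for all small $\beta$.

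However, $K_1=aa^\top$ and $K_2=bb^\top$, with $a=(1,1)$ and $b=(3,-2)$, give $\operatorname{tr}(JK)^2=2>0$. The trace stays positive for nearby definite $K$, so $x^*$ is not uniformly stable.

**Example 2 (Uniform stability is not sufficient).** Take a polymatrix game with four two-action players and
$$J=\begin{pmatrix}0&A\\-B&0\end{pmatrix},\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\quad B=\begin{pmatrix}3&1\\1&1\end{pmatrix}.$$
For positive diagonal $D$ and $D'$, the matrix $ADBD'$ has positive entries and positive determinant, hence positive eigenvalues. So $J$ is uniformly stable everywhere.

Weights would force the ratio $A_{11}A_{22}/(A_{12}A_{21})=2$ to equal the corresponding ratio of $B$, which is $3$. So there are no weights, and by Theorem 2 almost no regularizer learns $x^*$.

## 4 The economic meaning of learnability

The dynamics see only the *strategic payoffs* $\tilde f_n(x)=f_n(x)-f_n(x_n^*;x_{-n})$, which vanish at $x^*$. A *pairwise correlation* within a group $C$ is a probability distribution on action profiles of the form
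$$\pi=\bigotimes_nx_n^*+\sum_{n<m\text{ in }C}M_{nm}\otimes\bigotimes_{l\ne n,m}x_l^*,\qquad M_{nm}\in V_n\otimes V_m.$$
It leaves each player's marginal distribution unchanged.

**Definition 3 (Collective rationality).** The equilibrium is *collectively rational* if no group has a pairwise correlation under which every member's expected strategic payoff is nonnegative and some member's is positive.

**Proposition 1.** *The equilibrium is collectively rational if and only if every group is zero-sum. In that case it is uniformly stable.*

*Proof.* Put $M_{mn}=M_{nm}^\top$. Multi-affinity gives $\mathbb E_\pi\tilde f_n=\sum_{m\in C}\langle J_{nm},M_{nm}\rangle$. All small $M$ are admissible, so up to scaling these payoff vectors fill a linear subspace of $\mathbb R^C$.

By Stiemke's lemma, this subspace contains no nonzero nonnegative vector exactly when it is orthogonal to a positive vector $w$. Orthogonality is the condition in Definition 1.

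Finally, $K_CJ_C=(K_CW^{-1})(WJ_C)$ is a positive-definite matrix times a skew-symmetric one, so its spectrum is imaginary. ∎

If the players form one zero-sum group, then $\sum_nw_n\tilde f_n=O(\|x-x^*\|^3)$. In a polymatrix game this sum vanishes identically. Then $x^*$ is strategically Pareto optimal among all correlated strategies.

## 5 Non-convergence for typical regularizers

**Theorem 2.** *Suppose that some group has no weights, or that $N=2$ and $x^*$ is not collectively rational. There is a Lebesgue-null set of triples $(\nabla h,\nabla^2h,\nabla^3h)(x^*)$ outside which the following hold for every $h\in\mathcal H$.*

*(i) The regularizer $h$ does not learn $x^*$.*

*(ii) The equilibrium $x^*$ is Lyapunov unstable under mirror ascent.*

*(iii) There is $\varepsilon>0$ such that, for every $\delta>0$ and all sufficiently small $\beta$, some solution of (1) starts within $\delta\beta$ of $x^\beta$ and has $\|\Phi^\beta(x(t))-x^*\|>\varepsilon$ at some later time.*

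### 5.1 The rescaled dynamics

From now on, place the origin at $x^*$. Put $u=v(x)/\beta$ and $s=t/\beta$. Near $x^*$, equation (1) becomes
$$u'=J(x)\big(\nabla h^*(u)-x\big),\qquad x=v^{-1}(\beta u),\tag{3}$$
which is smooth through $\beta=0$. Let
$$g=\nabla h(0),\qquad\phi(u)=h^*(g+u)=\sum_n\phi_n(u_n),\qquad K=\nabla^2\phi(0)=\nabla^2h(0)^{-1}.$$
Centered at $g$, the limit of (3) at $\beta=0$ is
$$u'=J\nabla\phi(u).\tag{4}$$
This system is divergence-free, because $J$ has zero diagonal blocks. The *subsystem* of a group $C$ is $u_C'=J_C\nabla\phi_C(u_C)$. The triple in Theorem 2 corresponds diffeomorphically to $(g,K,\nabla^3\phi(0))$.

By the implicit function theorem, for small $\beta$ there is a unique smoothed equilibrium near $0$, namely $x^\beta=\beta J^{-1}g+O(\beta^2)$. At $u^\beta=v(x^\beta)/\beta$, the linearization of (3) is
$$J(x^\beta)\nabla^2h(x^\beta)^{-1}-\beta I.\tag{5}$$
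For bounded $u$ we have $\|x-x^\beta\|\asymp\beta\|u-u^\beta\|$.

Let $\mathcal O$ be the interior of the set of $K\in\mathcal K$ for which $JK$ has imaginary spectrum. That set is semialgebraic, so it differs from $\mathcal O$ by a null set.

For a simple eigenvalue $i\omega_j$ with $\omega_j>0$, called a *mode*, choose $\zeta_j,\psi_j$ and define $\xi_j$ by
$$JK\zeta_j=i\omega_j\zeta_j,\qquad\psi_j^\top JK=i\omega_j\psi_j^\top,\qquad\psi_j^\top\zeta_j=1,\qquad\xi_j=J^\top\psi_j.$$
Each mode belongs to the diagonal block of one group.

**Lemma 1 (Generic spectrum).** *Suppose $\mathcal O\neq\emptyset$. Then $\det(\mu I-JK)$ is even in $\mu$ for all $K$. For almost every $K\in\mathcal O$:*

*(a) the eigenvalues are simple;*

*(b) the $\omega_j$ are linearly independent as analytic functions near $K$, and their values at $K$ are rationally independent;*

*(c) if the players form one group, every player's block of each $\zeta_j$ and $\xi_j$ is nonzero.*

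For such $K$, the normal form of (4) is
$$z_j'=z_j\Big(i\omega_j+\sum_lc_{jl}|z_l|^2\Big)+O(|z|^4),\qquad a_{jl}:=\operatorname{Re}c_{jl}.\tag{6}$$
The number $a_{jj}$ is the *first Lyapunov coefficient* of mode $j$. The next lemma is the core of the paper.

**Lemma 2 (Rigidity).** *Suppose the players form one group, and that it has no weights. For almost every $K\in\mathcal O$, every $a_{jj}$ is a nonzero quadratic form in $\nabla^3\phi(0)$ and does not depend on higher derivatives of $\phi$.*

### 5.2 Proof strategy

Smoothing damps each mode at a rate of order $\beta$. Suppose a group has no weights. Lemma 2 and volume preservation then give a combination of modes that gains amplitude. This gain balances the damping at $|z|\asymp\sqrt\beta$, and the resulting oscillation survives for longer than any power of $1/\beta$.

If a group has weights of both signs, its subsystem is Hamiltonian with indefinite energy, and its $a_{jl}$ vanish. An arbitrarily small change of regularizer then puts two modes of opposite energy in resonance. They amplify each other and again balance the damping.

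The only remaining possibility is that every group has positive weights.

## 6 Discussion

For a generic rule, the learnability of a mixed equilibrium is governed by zero-sum structure. Our results concern regular interior equilibria, and two refinements remain open.

**Open Question 1.** *When a group has weights of both signs, does Theorem 1(a) hold for almost every regularizer, and not only for a residual set?*

**Open Question 2.** *Can the polynomial rate be removed from Definition 2? Our oscillations last superpolynomially long, but we do not prove that they last forever.*

## A Proof of Theorem 1(b) and (c)

Let $y=\Phi^\beta(x)$ and $u=v(x)/\beta$, and let $D_n$ be the Bregman divergence of $h_n$. If $h$ is $\alpha$-strongly convex, then $D_n(x_n,y_n)$ and $D_n(y_n,x_n)$ are at least $\frac\alpha2\|x_n-y_n\|^2$.

For a group $C$ with positive weights, put
$$\mathcal V_C=\sum_{n\in C}w_n\big[h_n^*(u_n)+h_n(x_n)-u_n^\top x_n\big]=\sum_{n\in C}w_nD_n(x_n,y_n).$$
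Differentiating along (1) gives
$$\dot{\mathcal V}_C=\frac1\beta\sum_{n\in C}w_n(y_n-x_n)^\top\big(J(x)(y-x)\big)_n-\mathcal V_C-\sum_{n\in C}w_nD_n(y_n,x_n).\tag{7}$$

**(b)** Here $C$ contains all players and $WJ$ is skew-symmetric. So the first term of (7) is $O(\beta^{-1}\|x\|\,\|y-x\|^2)$. Near $0$ we have $\|x\|=O(\beta\|u\|)$. Hence there is $c_0>0$, depending only on $\alpha$, $W$ and the game, such that $\dot{\mathcal V}_C\le-\mathcal V_C$ whenever $\|u\|\le c_0$ and $\beta$ is small.

Consider the regularizers whose strong-convexity constant exceeds $\alpha$ and which satisfy $\|g\|<c_0/2$. They form an open set. It is nonempty, because we may add quadratic and linear terms to $h^0$.

For such $h$, we have $u^\beta\to g$, and the derivative of $u\mapsto y-x$ at $u^\beta$ tends to $K$. Thus $\mathcal V_C\asymp\|u-u^\beta\|^2$ on a ball around $u^\beta$, uniformly in small $\beta$. Solutions starting in a smaller ball of fixed radius stay in it and satisfy $\|x(t)-x^\beta\|=O(\beta e^{-t/2})$. So $h\in\mathcal L$.

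**(c)** Let $U$ be the set of players outside $C$ on whom $C$ depends, directly or through a chain. Since $J$ is constant and $\Omega$ is bounded, (7) gives
$$\dot{\mathcal V}_C\le-\mathcal V_C+c\beta^{-1}\|\dot x_U\|.$$
Also $\mathcal V_C(0)=O(1/\beta)$ and $\|\dot x_C\|^2=O(\mathcal V_C)$. Induction over the groups gives $\|\dot x(t)\|\le c\beta^{-c}e^{-t/c}$ for some constant $c$ and all $\beta\le1$. So every solution converges to a smoothed equilibrium at an exponential rate.

It remains to show that the smoothed equilibrium is unique. Two of them satisfy $J(x-x')=\beta(\nabla h(x)-\nabla h(x'))$. Take a group $C$ on which they differ while agreeing on $U$, and pair this equation with $W(x_C-x'_C)$. The left side is zero and the right side is positive, a contradiction. ∎

## B Proof of Lemma 1

Let $P(\mu,K)=\det(\mu I-JK)$, where $K$ now ranges over complex symmetric block-diagonal matrices. For $K\in\mathcal O$, the roots are nonzero, imaginary and conjugate in pairs. So $d$ is even and $P$ is even in $\mu$, as a polynomial identity.

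Call a real vector $\ell$ *local* if it lies in a single $V_n$. Define
$$G(\mu)=(\mu I-JK)^{-1}J,\qquad G_{\ell\ell'}=\ell^\top G\ell'.$$
For local $\ell,\ell'$, the matrix determinant lemma gives
$$\frac{P(\mu,K+\lambda\ell\ell^\top+\lambda'\ell'\ell'^\top)}{P(\mu,K)}=(1-\lambda G_{\ell\ell})(1-\lambda'G_{\ell'\ell'})-\lambda\lambda'G_{\ell\ell'}G_{\ell'\ell}.\tag{8}$$
Assume first that the players form one group.

**Irreducibility.** The polynomial $P$ is homogeneous, and $P(0,K)=\det J\prod_n\det K_n$. Each symmetric determinant $\det K_n$ is irreducible. So a nontrivial factorization $P=P'P''$ splits the players into two nonempty sets, according to which factor contains $\det K_n$ at $\mu=0$.

Since $P$ has degree $d_n$ in $K_n$, each $K_n$ occurs in only one factor. By (8), $G_{\ell\ell'}G_{\ell'\ell}\equiv0$ whenever $\ell$ and $\ell'$ lie on opposite sides.

Take a shortest dependence path $n_0,\dots,n_r$ between two such players. Choose generic $\ell_i\in V_{n_i}$ and set $K=\sum_{0<i<r}\ell_i\ell_i^\top$. The coefficient of $\mu^{-r}$ in $G_{\ell_0\ell_r}$ is
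$$\ell_0^\top(JK)^{r-1}J\ell_r=\prod_{i<r}\ell_i^\top J\ell_{i+1}\ne0.$$
There is also a path in the other direction, so neither factor of $G_{\ell\ell'}G_{\ell'\ell}$ vanishes identically for generic $\ell,\ell'$. This contradiction shows that $P$ is irreducible.

**Parts (a) and (c).** Irreducibility makes the discriminant of $P$ nonzero, which gives (a).

For local $\ell\ne0$, the derivative of $P$ in the direction $\ell\ell^\top$ is a nonzero polynomial of lower degree, so it is coprime to $P$. For generic $K$, each eigenvalue therefore has nonzero derivative in this direction. That derivative equals $(\ell^\top\xi_j)(\ell^\top\zeta_j)$, which gives (c).

**Part (b).** Diagonalize some $K_0\in\mathcal O$ block by block. The coefficient of $\mu^2$ in $P(\mu,K_0)$ is positive. So in this basis $J$ has a nonzero principal minor of order $d-2$, and we may assume that it omits the index $d$.

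For $K=\operatorname{diag}(t_1,\dots,t_{d-1},0)$, we then have $P=\mu^2\tilde P$, where $\mu$ does not divide $\tilde P$. The polynomial $\tilde P$ is homogeneous and is affine in each $t_i$, so it has no repeated factor.

Fix generic $t_1,\dots,t_{d-1}$, and let the last diagonal entry $t_d$ travel around a small circle centered at $0$. Two roots behave like $\pm\sqrt{c\,t_d}$, with $c\ne0$, and are exchanged. All other roots return to their starting values.

Suppose that $\sum_jc_j\omega_j\equiv0$ near some point, with $c_1\neq0$. Since $P$ is irreducible, analytic continuation permutes its roots transitively. So we can continue this relation to the circle in such a way that $i\omega_1$ becomes one of the two small roots. One turn changes the sign of that term alone. Subtracting gives $2c_1\omega_1=0$, a contradiction.

Each nontrivial integer relation therefore holds only on a null set. This proves (b).

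**Several groups.** The frequencies of a group $C$ depend only on $K_C$, and are homogeneous of degree one in it. Scaling $K_C$ alone splits any linear relation into one relation per group. Parts (a) and (b) follow from the one-group case. ∎

## C Proof of Lemma 2

Fix a mode and drop its index. For local $\ell$, write $\zeta_\ell=\ell^\top\zeta$ and $\xi_\ell=\ell^\top\xi$.

The product $\xi_\ell\zeta_\ell$ is the derivative of $i\omega$ in the direction $\ell\ell^\top$. It is imaginary, because $K\in\mathcal O$. By Lemma 1(c), for generic local $\ell$ we may write
$$\xi_\ell=i\,w(\ell)\,\bar\zeta_\ell,\qquad w(\ell)\in\mathbb R\setminus\{0\}.\tag{9}$$

**Step 1: a formula for the coefficient.** The cubic and quartic terms of $\phi$ are finite sums $\sum_\ell\frac{c_\ell}3(\ell^\top u)^3$ and $\sum_\ell\frac{e_\ell}4(\ell^\top u)^4$ over local vectors. Substitute into (4) the expansion
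$$u=z\zeta+\bar z\bar\zeta+z^2u_{20}+|z|^2u_{11}+\bar z^2\bar u_{20}+\cdots,\qquad z'=i\omega z+c_{jj}z|z|^2+\cdots.$$
The quadratic terms give
$$u_{20}=\sum_\ell c_\ell\,\zeta_\ell^2\,G(2i\omega)\ell,\qquad u_{11}=2\sum_\ell c_\ell\,|\zeta_\ell|^2\,G(0)\ell.$$
Applying $\psi^\top$ to the $z|z|^2$ terms gives
$$c_{jj}=2\sum_\ell c_\ell\,\xi_\ell\big(\zeta_\ell\,\ell^\top u_{11}+\bar\zeta_\ell\,\ell^\top u_{20}\big)+3\sum_\ell e_\ell\,\xi_\ell\zeta_\ell|\zeta_\ell|^2.$$
Since $u_{11}$ is real and $\xi_\ell\zeta_\ell$ is imaginary,
$$a_{jj}=2\operatorname{Re}\sum_{\ell,\ell'}c_\ell c_{\ell'}\,\xi_\ell\bar\zeta_\ell\,\zeta_{\ell'}^2\,G_{\ell\ell'}(2i\omega).\tag{10}$$

This is a quadratic form in the cubic terms alone, and it is analytic in $K$. If the lemma fails, then for some mode the form is zero for all $K$ in an open subset of $\mathcal O$. Fix a $K$ in that subset which satisfies Lemma 1. We will construct weights.

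**Step 2: a factorization.** Take players $n,m$ with $J_{nm}\ne0$, and generic $\ell\in V_n$ and $\ell'\in V_m$. By (9), the vanishing of the $c_\ell c_{\ell'}$ coefficient in (10) says that
$$\operatorname{Im}\Big[\bar\zeta_\ell^2\zeta_{\ell'}^2\big(w(\ell)\,G_{\ell\ell'}(2i\omega)-w(\ell')\,G_{\ell'\ell}(-2i\omega)\big)\Big]=0.\tag{11}$$
Define two rational functions with real coefficients:
$$R(\mu)=\frac{G_{\ell'\ell}(-\mu)}{G_{\ell\ell'}(\mu)},\qquad\tau(\mu)=\frac{G_{\ell\ell'}(-\mu)}{G_{\ell\ell'}(\mu)}.$$
By (8) and the evenness of $P$, both $G_{\ell\ell}$ and $G_{\ell\ell'}G_{\ell'\ell}$ are even. Hence $R$ is even, and so it is real on the imaginary axis.

The residue of $G$ at $i\omega$ is $\zeta\xi^\top$, and its residue at $-i\omega$ is the conjugate. Using (9),
$$R(i\omega)=\frac{w(\ell)}{w(\ell')},\qquad\tau(i\omega)=\frac{\bar\zeta_\ell\zeta_{\ell'}}{\zeta_\ell\bar\zeta_{\ell'}}.\tag{12}$$
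If $G_{\ell\ell'}(2i\omega)\ne0$, then (11) becomes
$$\big(R(i\omega)-R(2i\omega)\big)\operatorname{Im}\big[\bar\zeta_\ell^2\zeta_{\ell'}^2G_{\ell\ell'}(2i\omega)\big]=0.$$
The imaginary part vanishes exactly when $\tau(2i\omega)=\tau(i\omega)^2$. Thus $\mu=i\omega$ solves
$$\big(R(\mu)-R(2\mu)\big)\big(\tau(2\mu)-\tau(\mu)^2\big)=0.\tag{13}$$

**Step 3: moving the eigenvalue.** Replace $K$ by $K+\lambda\ell\ell^\top$, with $\lambda$ small. By the Sherman–Morrison formula, both $G_{\ell\ell'}$ and $G_{\ell'\ell}$ are divided by the even function $1-\lambda G_{\ell\ell}$. So $R$ and $\tau$ do not change.

The eigenvalue $i\omega$ does change, with derivative $\xi_\ell\zeta_\ell\ne0$. Step 2 applies for all but finitely many small $\lambda$. Hence (13) has infinitely many solutions, and it holds identically in $\mu$.

As $\mu\to\infty$, we have $G_{\ell\ell'}\sim\ell^\top J\ell'/\mu$, so $\tau\to-1$. The second factor of (13) tends to $-2$, so the first factor vanishes identically. Therefore $R$ equals its limit at infinity, which is $-\ell'^\top J\ell/\ell^\top J\ell'$. With (12), this gives
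$$w(\ell)\,\ell^\top J\ell'+w(\ell')\,\ell'^\top J\ell=0.\tag{14}$$
By symmetry, (14) also holds when $J_{mn}\neq0$. It is trivial when both blocks vanish. So it holds for all $n,m$.

**Step 4: one weight per player.** Multiplying (14) by $i\bar\zeta_\ell$ gives
$$(\ell^\top\xi)\,\ell^\top J\ell'=-i\,w(\ell')\,(\ell^\top\bar\zeta)\,\ell'^\top J\ell.$$
This identity is polynomial in $\ell$, so it holds on the complexification of $V_n$.

Suppose that the $n$th block of $\xi$ is not a multiple of the $n$th block of $\bar\zeta$. Choose a complex $\ell$ in that block with $\ell^\top\bar\zeta=0$ and $\ell^\top\xi\neq0$. Then $\ell^\top J\ell'=0$ for all generic local $\ell'$. So $\ell^\top J=0$, contradicting regularity.

Thus $w(\ell)$ is a constant $w_n$ on each $V_n$. By (14), these constants are weights, contrary to the hypothesis. ∎

## D Normal forms and long-lived oscillations

### D.1 Damping rates

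Suppose that (5) has an eigenvalue with positive real part for all small $\beta$. Then $h\notin\mathcal L$. Indeed, a nonconstant solution tends to $x^\beta$ in backward time, and starting it arbitrarily early contradicts Definition 2. Since $\operatorname{tr}JK=0$, this applies whenever $JK$ has a non-imaginary eigenvalue.

Now let $K\in\mathcal O$ have simple spectrum. Varying $K$ moves the eigenvalues along the imaginary axis. So the eigenvalues $\mu_j(\beta)$ of (5) satisfy
$$\operatorname{Re}\mu_j(\beta)=-\gamma_j\beta+O(\beta^2),\qquad\gamma_j=1-\operatorname{Re}\big(\psi_j^\top DJ(0)[J^{-1}g]\,K\zeta_j\big).$$
For fixed $K$, all $\gamma_j$ are nonzero for almost every $g$. If some $\gamma_j<0$, then $h\notin\mathcal L$.

### D.2 Normal forms

We use the Poincaré–Dulac theorem with parameters (Murdock, 2003). Consider a smooth family of vector fields with a rest point whose eigenvalues, at a base parameter, are simple and equal to $\pm i\omega_j\ne0$. For every $M$, there are local coordinates $z\in\mathbb C^{d/2}$, depending smoothly on nearby parameters, in which
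$$z'=F(z)+O(|z|^M).$$
Here $F$ is a polynomial in $z,\bar z$ with diagonal linear part, and it commutes with the rotations $z_j\mapsto e^{i\omega_js}z_j$. If the $\omega_j$ are rationally independent, then $F_j/z_j$ is a polynomial in the variables $I_l=|z_l|^2$. For Hamiltonian families, the coordinates can be chosen canonical, which gives the Birkhoff normal form (Meyer et al., 2009).

We apply this to (3) at $u^\beta$, with $\beta$ among the parameters. For a given group $C$, we may arrange the following.

> (†) At $\beta=0$, the equations for the modes of $C$, with all other modes set to zero, are any prescribed normal form of the subsystem of $C$.

To see this, let $U$ be as in Appendix A, and let $z_U$ be the modes of its groups. System (4) is triangular. So in eigen-coordinates the subspace $\{z_U=0\}$ is invariant, and on it $z_C$ obeys the subsystem.

First apply the prescribed normalizing map to $z_C$. Then remove the remaining nonresonant monomials degree by degree, using the usual substitutions made of multiples of those same monomials. At $\beta=0$, these substitutions change neither $z_U$ nor $z_C$ on $\{z_U=0\}$. This gives (†).

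### D.3 From approximate to true oscillations

**Lemma 3.** *Fix integers $k\ge1$ and $q\ge4$. Put $L=q+k(qk+q+2)$ and $M=2dL+4$. Take a normal form of order $M$ for (3), along a smooth finite-dimensional family of regularizers. Suppose that for each small $\rho>0$ we have:*

- *a member $h_\rho$ of the family, whose parameter tends to the base parameter as $\rho\to0$;*
- *a smoothing $\beta\asymp\rho^{q-2}$ and a point $z_0$ with $|z_0|\asymp\rho$;*
- *a bounded, diagonal, imaginary matrix $\Lambda$ such that $F$ commutes with $e^{s\Lambda}$ and $F(z_0)=\Lambda z_0$.*

*Then $h_\rho\notin\mathcal L_k$ for all small $\rho$.*

*Proof.* Write $z=e^{s\Lambda}(z_0+e)$. For $|e|\le\rho$, the equation becomes
$$e'=Ae+\mathcal R(s,e),\qquad|\mathcal R|\le c\,(|e|^2+\rho^M),$$
where $A$ is a real $d\times d$ matrix that is constant in $s$ and bounded uniformly in $\rho$.

For $T\ge1$, the operator $e\mapsto e'-Ae$ has a compact right inverse on $C[0,T]$ of norm at most $cT^d$. To construct it, put $A$ in Schur triangular form and solve the scalar equations in turn. Integrate from $0$ when the eigenvalue has nonpositive real part, and from $T$ otherwise. Each integration costs a factor of at most $T$. Finally, take real parts.

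Set $T=\rho^{-L}$. Composing this right inverse with $\mathcal R$ maps the ball of radius $\rho^{dL+2}$ into the ball of radius $c'\rho^{dL+4}$. For small $\rho$, Schauder's theorem gives a true solution with $|z(s)|\asymp\rho$ throughout $[0,T]$.

The corresponding solution of (1) starts within $O(\beta\rho)<\beta/k$ of $x^\beta$. At the time $t=\beta T\ge\rho^{q-L}$, its distance from $x^\beta$ is still of order $\beta\rho$, so it exceeds $\rho^{q+1}$. Membership in $\mathcal L_k$ would bound that distance by
$$\beta^{-k}t^{-1/k}\le\rho^{-qk+(L-q)/k}=\rho^{q+2},$$
which is a contradiction. ∎

## E Proof of Theorem 2

If $JK$ has a non-imaginary eigenvalue, then (2), (4) and (5) are linearly unstable. This gives (i) and (ii), and (iii) follows as at the end of this proof.

This covers $N=2$ with weights of opposite signs. In that case $|W|J$ is symmetric, so $JK$ has real nonzero spectrum for every $K$.

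We may therefore assume that a group $C$ has no weights. After discarding a null set of triples, we may also assume that:

- $K\in\mathcal O$, and Lemma 1 holds at $K$;
- all $\gamma_j$ are nonzero;
- $a_{jj}\ne0$ for every mode $j$ of $C$, by Lemma 2 and (†).

**Part (i).** By Section D.1, we may assume that all $\gamma_j>0$. In this part, indices run over the modes of $C$.

The subsystem preserves volume, so in normal coordinates it preserves a smooth density $e^{\varrho}$. Its vector field $X$ thus satisfies $\operatorname{div}X+X\cdot\nabla\varrho=0$. Take the degree-two part of this identity and average over the phases of the $z_j$. Since $X$ has no quadratic terms, the second summand averages to zero. The first averages to $2\sum_l(a_{ll}+\sum_ja_{jl})I_l$. Therefore
$$\sum_ja_{jl}=-a_{ll}\qquad\text{for each }l.\tag{15}$$

We claim that there is a nonzero vector $I^*\ge0$ with $(aI^*)_j=\gamma_j$ for every $j$ in its support.

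If some $a_{jj}>0$, take $I^*$ supported on $j$. Otherwise, all column sums of $a$ are positive by (15). Let $I$ be a symmetric Nash equilibrium of the symmetric game with payoff matrix $(a_{jl}/\gamma_j)$, and let $\nu$ be its payoff. Then $(aI)_j\le\nu\gamma_j$, with equality on the support of $I$. Summing over $j$ shows that $\nu>0$. So $I^*=I/\nu$ proves the claim.

Choose $I^*$ with minimal support $S$. Then $a_{SS}$ is invertible, since otherwise we could move along its kernel until a coordinate vanished.

Fix $k$, and take the normal form required by Lemma 3 with $q=4$. Set all modes outside $S$ to zero. For $j\in S$,
$$\operatorname{Re}(F_j/z_j)=-\gamma_j\beta+(aI)_j+O(\beta^2+\beta|I|+|I|^2).$$
By the implicit function theorem, these expressions all vanish at some $I=\beta I^*+O(\beta^2)$. Any point $z_0$ with these amplitudes satisfies Lemma 3 with $\rho=\sqrt\beta$. So $h\notin\mathcal L_k$, and $k$ was arbitrary.

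**Part (ii).** Mirror ascent is $u'=v(\nabla\phi(u))$. It is divergence-free, because $v_n$ does not depend on $x_n$.

Its first Lyapunov coefficients differ from those of (4) by affine functions of $\nabla^3\phi(0)$, with coefficients depending on $K$. These arise from the nonlinear terms of $v$. By Lemma 2, after discarding another null set, some first Lyapunov coefficient of mirror ascent is nonzero. Relabel so that it is $a_{11}$, where $a$ now refers to mirror ascent.

Suppose first that $a_{11}>0$. Choose an integer $L\ge2$ with $La_{11}>\max_l|a_{l1}|$, and normalize to order $2L+3$. Put $\Sigma=\sum_{l\ge2}I_l$. In the region $\Sigma\le I_1^L$,
$$I_1'=2a_{11}I_1^2+O(I_1^3),\qquad\Sigma'\le2\max_l|a_{l1}|\,I_1\Sigma+O(I_1^{L+2}).$$
So, for $I_1$ below a fixed small threshold, $I_1$ increases and $(\Sigma-I_1^L)'<0$ on the boundary $\Sigma=I_1^L$. Solutions starting with $\Sigma=0$ and arbitrarily small $I_1>0$ therefore reach that threshold. This is Lyapunov instability.

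If $a_{11}<0$, the same argument gives instability in backward time. For a volume-preserving flow $\varphi_s$, this implies forward instability. Indeed, forward stability would give arbitrarily small open neighborhoods $B$ with $\varphi_s(B)\subset B$ for $s\ge0$. Equality of volumes forces $\varphi_s(\overline B)=\overline B$, which gives backward stability.

**Part (iii).** The argument of part (ii) also shows that (4) is Lyapunov unstable. So there is a fixed neighborhood of its rest point that is left by solutions starting arbitrarily close to that point.

As $\beta\to0$, solutions of (3) converge to solutions of (4) on finite time intervals. Since $\Phi^\beta(x)=\nabla h^*(u)$ and $\|x-x^\beta\|\asymp\beta\|u-u^\beta\|$, part (iii) follows. ∎

## F Proof of Theorem 1(a)

Each $\mathcal L_k$ is closed. Indeed, if $h^{(i)}\to h$, then for fixed $\beta$ the flows converge on finite time intervals, and the smoothed equilibria converge along a subsequence.

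It suffices to show that $\mathcal L_k$ has empty interior. Suppose that it contains a nonempty open set $\mathcal U$. Adding small cubic polynomials to the $h_n$ shows that the triples of members of $\mathcal U$ fill an open set. By Theorem 2, every group has weights.

By Proposition 1, some group $C$ has no positive weights, so its weights take both signs. By Section D.1, we can choose $h\in\mathcal U$ such that $K\in\mathcal O$, Lemma 1 holds for the game and for the subsystem of $C$, and all $\gamma_j>0$. We will perturb $h$ within $\mathcal U$ and contradict Lemma 3.

**Step 1: modes of opposite energy.** Let $E=\sum_{n\in C}w_n\phi_n$. The subsystem is $u_C'=J_CW^{-1}\nabla E$. It is Hamiltonian, because $J_CW^{-1}$ is invertible and skew-symmetric.

In suitably scaled eigen-coordinates it reads $z_j'=i\epsilon_j\,\partial E/\partial\bar z_j$, and the quadratic part of $E$ is $\sum_j\epsilon_j\omega_jI_j$, with $\epsilon_j=\pm1$. Since $WK_C$ is indefinite, we may label two modes of $C$ so that $\epsilon_1=1$ and $\epsilon_2=-1$.

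**Step 2: creating a resonance.** By adding quadratic terms to $h$, we can move $K$ within a small ball while staying in $\mathcal U$. If the ball is small enough, the spectrum stays simple, all $\gamma_j$ stay positive, and Lemma 1(c) remains valid for the subsystem.

By Lemma 1(b), the ball contains $d/2$ points at which the frequency vectors are linearly independent. Take a polynomial curve in the ball that passes sufficiently close to these points. Along it, the $\omega_j$ are linearly independent analytic functions.

Restrict to a subarc that can be parametrized by $\lambda=\omega_1/\omega_2$. For $l\ge3$, the function $\omega_l/\omega_2$ is not affine in $\lambda$. After restricting further, each of these functions is strictly convex or strictly concave.

A strictly convex arc of length $O(p)$ contains $O(p^{2/3})$ lattice points (Jarník, 1926). Let $p_1$ be a large prime, and dilate the graphs of these functions by $p_1$. The parameter interval contains at least $cp_1$ non-integer fractions $p_2/p_1$. At only $O(p_1^{2/3})$ of them is some $p_1\omega_l/\omega_2$ with $l\ge3$ an integer.

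So there is an interior parameter $\lambda_0=p_2/p_1$, with $p_1,p_2$ coprime, at which
$$p_1\omega_1=p_2\omega_2,\qquad\omega_l\notin\mathbb Z\omega_1+\mathbb Z\omega_2\quad(l\ge3).\tag{16}$$
Put $q=p_1+p_2\ge4$, and let $M$ be as in Lemma 3.

**Step 3: the resonant term.** Normalize (3) to order $M$ near $(\beta,\lambda)=(0,\lambda_0)$, using the Birkhoff normal form in (†). By (16), the subspace $\{z_l=0\text{ for }l\ge3\}$ is invariant under $F$. At $\beta=0$, the Hamiltonian on this subspace is
$$\mathcal E_\lambda(I_1,I_2)+2\operatorname{Re}\big(b(\lambda)\,\Theta\big)+O(|z|^{q+1}),\qquad\Theta=z_1^{p_1}\bar z_2^{p_2},$$
where $\mathcal E_\lambda$ is a real polynomial.

We may assume that $b(\lambda_0)\ne0$. To arrange this, choose $n\in C$ and $\ell\in V_n$ with $\ell^\top\zeta_1\ne0$ and $\ell^\top\zeta_2\ne0$, where these are the eigenvectors of the subsystem. Subtract $\varepsilon(\ell^\top K_n(\lambda_0)^{-1}x_n)^q$ from $h_n$ along the whole curve.

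At $\lambda_0$, this adds $\varepsilon(\ell^\top u)^q+O(|u|^{q+1})$ to $\phi_n$. So it changes $b(\lambda_0)$ by
$$\varepsilon\,w_n\binom q{p_1}(\ell^\top\zeta_1)^{p_1}(\ell^\top\bar\zeta_2)^{p_2}\ne0.$$
The frequencies and the $\gamma_j$ are unchanged. For small $\varepsilon$, the members near $\lambda_0$ remain in $\mathcal U$.

**Step 4: balancing the damping.** At $\beta=0$, Hamilton's equations give
$$\operatorname{Re}(F_j/z_j)=p_j\operatorname{Im}(b\,\Theta)/I_j+O(|z|^{q-1}),\qquad j=1,2,$$
when $|z_1|\asymp|z_2|$. Both modes gain amplitude when $\operatorname{Im}(b\,\Theta)>0$.

Choose $\theta$ such that $B(\lambda)=\operatorname{Im}(b(\lambda)e^{ip_1\theta})$ is positive at $\lambda_0$. Set
$$z_1=\rho e^{i\theta},\qquad z_2=r\rho,\qquad\beta=\sigma\rho^{q-2}.$$
We solve the three equations
$$\operatorname{Re}(F_1/z_1)=\operatorname{Re}(F_2/z_2)=0,\qquad p_1\operatorname{Im}(F_1/z_1)=p_2\operatorname{Im}(F_2/z_2)$$
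for $(r,\sigma,\lambda)$. After the first two are divided by $\rho^{q-2}$, all three are smooth through $\rho=0$. They read
$$\begin{aligned}p_1Br^{p_2}-\sigma\gamma_1+O(\rho)&=0,\\p_2Br^{p_2-2}-\sigma\gamma_2+O(\rho)&=0,\\\omega_2\,(p_1\lambda-p_2)+O(\rho)&=0.\end{aligned}$$
At $\rho=0$ there is a solution with $\lambda=\lambda_0$, $r^2=p_2\gamma_1/(p_1\gamma_2)$ and $\sigma>0$.

The Jacobian at this solution is block triangular. Its $(r,\sigma)$ block has determinant $-2\sigma\gamma_1\gamma_2/r\neq0$, and its remaining diagonal entry is $p_1\omega_2\ne0$. By the implicit function theorem, the solution persists for small $\rho>0$.

At the resulting point $z_0$, we have $F(z_0)=\Lambda z_0$, where $\Lambda$ is a bounded real multiple of $\operatorname{diag}(i\omega_j(\lambda_0))$. The normal form commutes with $e^{s\Lambda}$.

Lemma 3 now shows that the regularizer with parameter $\lambda(\rho)$ is not in $\mathcal L_k$ for small $\rho$. But it lies in $\mathcal U\subset\mathcal L_k$, a contradiction. Every $\mathcal L_k$ is therefore nowhere dense, and $\mathcal L$ is meagre. ∎
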